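\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Localizing waves in birefringent media]{On localizing and controlling
electromagnetic waves in birefringent media in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-dependent Maxwell system with arbitrary Lipschitz anisotropic
permittivity and permeability, driven from a small part of the boundary. We prove
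that pulses of a fixed finite duration can concentrate energy in a given region
while another region stays dark for all time, at a cost polynomial in the contrast.
Consequently, finite-time measurements detect definite inclusions. We also prove
approximate controllability up to a subspace of arbitrarily small spectral density.
The proofs replace unique continuation in the time domain by a determinant identity
that bounds the number of waves for which it could fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Can an antenna on a small part of the boundary of a body deliver energy to one
interior region while sparing another? This question arises in communication and
in wireless power transfer, and it underlies the monotonicity method for inverse
problems \cite{G,HU}. Harrach, Lin and Liu \cite{HLL} answered it at a fixed
frequency for anisotropic media, and proved a related Runge approximation theorem.
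Pohjola \cite{P} made the latter quantitative.

A time-harmonic field lasts forever, whereas an actual signal has finite duration.
Griesmaier and Senapati \cite{GS} recently constructed localized waves in finite time
for scalar permittivity $\ep$ and permeability $\mu$. Their proof rests on Tataru's
unique continuation theorem \cite{T}. So does approximate controllability, which is
the time-domain form of Runge approximation. Tataru's theorem applies when Maxwell's
equations reduce to weakly coupled wave equations, that is, when $\ep$ is a scalar
multiple of $\mu$ \cite{EINT,KLS}. Otherwise the medium is birefringent, and the
results we know require analytic coefficients or a multiplier condition \cite{E}.

The difficulty is quantitative. The Carleman estimate for the anisotropic system
\cite{EY,NW} gains only a factor $\tau^{1/2}$ in its large parameter. It absorbs a
frequency $\omega$ only if $\tau\gtrsim\omega^2$, which leads to a cost
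$e^{C\omega^2}$. A pulse of finite duration can compensate only for a cost $e^{C\omega}$.

We treat all Lipschitz pairs $(\ep,\mu)$, with no structural or geometric condition.
The main observation is that $\partial_t$ acts on a finite list of time derivatives
as a nilpotent shift. Relative to the static system, the dynamic system therefore
has Fredholm determinant one, even when the perturbation is large. It can then have
many exponentially small singular values only if it has many large ones, and those
can be counted. For $\omega=s\tau$ with $s$ small, this gives a Carleman estimate
outside a subspace of small dimension, which is enough for our purposes.

Several tools are borrowed. Series in the derivatives of a time profile come from
the flatness method \cite{LMR}. Our time cutoffs are those of Ehrenpreis, and our
Gaussian quasimodes follow H\"ormander \cite[Chapter VI]{H63}. Counting by
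determinants is standard in non-selfadjoint spectral theory, see \cite{Sj}.
Alberti \cite{Al} transferred information on Maxwell's equations from frequency
zero to other frequencies for a different purpose.

\subsection{Mathematical setup and statement of the main results}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain, and let
$\Gamma\subseteq\partial\Omega$ be nonempty and relatively open. A \emph{medium} is a
pair $\ep,\mu\in L^\infty(\Omega;\R^{3\times3})$ of symmetric, uniformly positive
definite matrix fields. Let $H_\Gamma$ be the closure in $H(\curl,\Omega)$ of the smooth
fields on $\R^3$ that vanish near $\partial\Omega\setminus\Gamma$. Fields are complex
valued, and the dot product is bilinear. For an input
$F\in\mathcal F_T:=C_c^\infty((0,T);H_\Gamma)$, let $U_F=(E_F,H_F)$ solve
\begin{equation}\label{max}
\begin{cases}
\ep\,\partial_tE-\nabla\times H=0,\quad \mu\,\partial_tH+\nabla\times E=0
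 &\text{in }\Omega\times(0,\infty),\\
\nu\times E=\nu\times F&\text{on }\partial\Omega\times(0,\infty),\\
E=H=0&\text{at }t=0.
\end{cases}
\end{equation}
We measure inputs by
$\nm F_*=\int_0^T(\nm F_{H(\curl)}+\nm{\partial_tF}_{L^2})\,dt$.

A connected open set $W\subseteq\Omega$ is \emph{admissible} if
\begin{itemize}
\item there is an open ball $B_\Gamma$, centered on $\Gamma$, with
$B_\Gamma\cap\partial\Omega\subseteq\Gamma$ and $B_\Gamma\cap\Omega\subseteq W$;
\item on $W$, the fields $\ep$ and $\mu$ agree with Lipschitz, symmetric, uniformly
positive definite fields on $\R^3$.
\end{itemize}
For a Lipschitz medium one may take $W=\Omega\setminus D$, where $D\subset\Omega$ is
compact with connected complement.

\begin{thm}\label{thmA}
Let $W$ be admissible and let $M\subseteq W$ be nonempty and open. There are
$T_0,N>0$ with the following property. For every $T>2T_0$ and all sufficiently
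small $\delta>0$, there is $F\in\mathcal F_T$ with $\nm F_*\le\delta^{-N}$ and
\begin{align*}
\nm{E_F(t)}_{L^2(M)}&\ge1&&\text{for }T_0\le t\le T-T_0,\\
\nm{U_F(t)}_{L^2(\Omega\setminus W)}&\le\delta&&\text{for all }t\ge0,\\
\nm{U_F(t)}_{L^2(\Omega)}&\le\delta&&\text{for all }t\ge T.
\end{align*}
\end{thm}

After multiplication by $\delta^{-1/2}$, the energy tends to infinity in $M$ and to
zero outside $W$, while the duration of the pulse stays fixed.

The tangential magnetic field measured on $\Gamma$ is given in weak form by
\[
(\Lambda_TF)(t)[G]=\int_\Omega\big(\ep\,\partial_tE_F\cdot G-H_F\cdot\nabla\times G\big)\,dx,
\qquad 0<t<T,\quad G\in H_\Gamma .
\]

\begin{thm}\label{thmB}
In the situation of Theorem \ref{thmA} there is $T_1>0$ with the following property.
Let $(\tilde\ep,\tilde\mu)$ be any medium such that $\tilde\ep\ge\ep$ and
$\tilde\mu\le\mu$ in $W$, and $\tilde\ep-\ep$ is uniformly positive definite in $M$.
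Then $\tilde\Lambda_{T_1}\ne\Lambda_{T_1}$.
\end{thm}

The time $T_1$ does not depend on the second medium, and the two media are not
compared outside $W$.

For the last result we use the energy norm. Let $U_j$ be orthonormal eigenmodes of the
perfectly conducting cavity $\Omega$, with frequencies $\omega_j\ne0$, that span the
orthogonal complement $\mathcal X$ of the static fields. The number of modes with
$|\omega_j|\le\lambda$ is comparable to $\lambda^3$. Let $\mathcal R_T$ be the closure of
the orthogonal projection of $\{U_F(T):F\in\mathcal F_T\}$ onto $\mathcal X$.

\begin{thm}\label{thmC}
Let $\partial\Omega$ be of class $C^2$ and let $\ep,\mu$ be Lipschitz on
$\overline\Omega$. Then
\[
\lim_{T\to\infty}\ \limsup_{\lambda\to\infty}\ \frac1{\lambda^3}
\sum_{|\omega_j|\le\lambda}\dist(U_j,\mathcal R_T)^2=0 .
\]
\end{thm}

\begin{rem}
The order of the limits is the point of Theorem \ref{thmC}: a single finite time serves
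for all but an arbitrarily small fraction of the modes. We do not claim that
$\mathcal R_T=\mathcal X$. Our times are not the sharp travel times of the isotropic theory,
and, unlike \cite{HLL}, we do not allow interfaces inside $W$.
\end{rem}

Section \ref{s2} contains the static estimates and the determinant lemma.
Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{s3}, and
Theorem \ref{thmC} in Section \ref{s4}.

\section{The anisotropic Maxwell system along a channel}\label{s2}

\subsection{Well-posedness and coordinates}

Put $m=\operatorname{diag}(\ep,\mu)$ and
\[
\A(E,H)=(-\nabla\times H,\nabla\times E),\qquad
\Div(E,H)=(\nabla\cdot\ep E,\nabla\cdot\mu H).
\]
Maxwell's equations read $m\partial_tU+\A U=0$. With domain
$H_0(\curl,\Omega)\times H(\curl,\Omega)$, the operator $-m^{-1}\A$ generates a unitary
group for the product $\int mU\cdot\overline V$. Its orbits are called \emph{free waves}.
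Problem \eqref{max} is solved by Duhamel's formula for $U_F-(F,0)$. The same formula
shows that if $V\in C_c^\infty((0,T);H_\Gamma\times H(\curl,\Omega))$ has electric part $F$, then
\begin{equation}\label{duh}
\sup_{t\ge0}\nm{U_F(t)-V(t)}_{L^2}\le C\int_0^T\nm{m\partial_tV+\A V}_{L^2}\,dt .
\end{equation}
For a free wave $U=(E,H)$ it gives
\begin{equation}\label{dual}
\int_\Omega mU_F(T)\cdot\overline{U(T)}\,dx
=-\int_0^T\!\!\int_\Omega\big(\ep\,\partial_tF\cdot\overline E
+\nabla\times F\cdot\overline H\big)\,dx\,dt .
\end{equation}

For $T>2T'>0$ and an integer $l\ge1$, there is $\chi\in C_c^\infty(0,T)$ with
\begin{equation}\label{ehr}
\chi=1\text{ on }[T',T-T'],\qquad|\chi^{(n)}|\le(8l/T')^n\quad(0\le n\le l).
\end{equation}
Indeed, convolve the indicator function of $[T'/2,T-T'/2]$ with $l$ centered box
kernels of length $T'/(4l)$ and with a narrow mollifier.

Let $X_0=(0,2)\times(-2,2)^2$, $X=(-3,3)^3$ and $X'=(-4,4)^3$. Let $B$ be the ball of
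radius $1/8$ about $(1/2,0,0)$, and write $x=(x_1,x')$.

\begin{lem}\label{chan}
Let $W$ be admissible, $M\subseteq W$ open and $x_0\in M$. There is a smooth,
orientation-preserving embedding $\Phi$ of a neighborhood of $\overline{X_0}$ into
$W\cup B_\Gamma$ such that $x_0\in\Phi(B)\subseteq M$, and $\Phi(x)\notin\overline\Omega$
whenever $x_1+|x'|^2\ge1$.
\end{lem}

\begin{proof}
The set $W\cup B_\Gamma$ is open and connected. It contains a smooth embedded arc
$c:[-1,11]\to\R^3$ with $c(1/2)=x_0$, $c([1/4,3/4])\subset M$ and
$c([1,11])\cap\overline\Omega=\emptyset$. Let $\Phi_0$ parametrize a thin tube about this
arc by $[-1,11]\times[-3,3]^2$, and put $\Phi(x)=\Phi_0(x_1+|x'|^2,x')$.
\end{proof}

We call $\Phi$ a \emph{channel}. We use the Lipschitz extensions of $\ep,\mu$ on its
image and pull back $E,H$ as one-forms. This preserves Maxwell's equations and replaces
$\ep$ by $(\det D\Phi)D\Phi^{-1}(\ep\circ\Phi)D\Phi^{-T}$, and likewise $\mu$. We keep the
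same letters for the new coefficients and extend them to $\R^3$ by nearest point
projection onto $\overline{X_0}$. Fix $\chi_0\in C_c^\infty(X_0)$ equal to $1$ near
$\{x_1\ge1/4,\ x_1+|x'|^2\le1\}$. Then
\begin{equation}\label{cut}
\Phi^{-1}(\overline\Omega)\cap\operatorname{supp}\nabla\chi_0\subseteq\{x_1\le1/4\}.
\end{equation}

\subsection{Static estimates}

Let $\varphi(x)=e^{\beta\vartheta\cdot x}$, where $\vartheta$ lies in a small closed ball
$\Theta$ about $\mathbf e_1=(1,0,0)$. Put $\nm u_\pm=\nm{e^{\pm\tau\varphi}u}_{L^2(X')}$,
extending functions by zero. We use the classical Carleman estimate: for
$a\in\{\ep,\mu\}$, large $\beta$ and then large $\tau$,
\begin{equation}\label{carl}
\tau^{3/2}\nm u_+\le C\nm{\nabla\cdot a\nabla u}_+,\qquad u\in H_0^2(X').
\end{equation}
See \cite[Sections 28.2--28.3]{H}. The constants depend on $a$ only through its
ellipticity and Lipschitz bounds, and they are uniform in $\vartheta$. We fix such a $\beta$,
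large enough also for \eqref{beta} below. Since $\Theta$ is small, there are
$\varphi_1,b>0$ and $L\ge1$ with
\begin{equation}\label{lev}
\varphi\le\varphi_1\text{ on }X_0\cap\{x_1\le1/4\},\qquad
\varphi\ge\varphi_1+2b\text{ on }B,\qquad\varphi\le L\text{ on }X'.
\end{equation}
From now on $c,C>0$ may depend on the medium and the channel. They do not depend on
$\tau$, $\vartheta$, or the parameters $s,\gamma$ introduced later. All statements are for
large $\tau$, and the threshold may depend on $s$ and $\gamma$.

\begin{lem}\label{mass}
Let $Y\Subset Y'\subseteq X'$ be boxes and $a\in\{\ep,\mu\}$. There is a linear map $f\mapsto p$
from $L^2(Y)^3$ to compactly supported functions in $H^1(Y')$ such that
\[
\tau\nm p_++\nm{\nabla p}_++\tau^{-1}\nm{\nabla\cdot(a\nabla p-f)}_+\le C\nm f_+ .
\]
\end{lem}

\begin{proof}
Let $q\in H_0^1(Y')$ solve $\nabla\cdot(a\nabla q-f)=C_1\tau^2q$. If $C_1$ is large, testing with
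$e^{2\tau\varphi}\bar q$ gives $\tau\nm q_++\nm{\nabla q}_+\le C\nm f_+$. Take $p=\chi q$, where
$\chi\in C_c^\infty(Y')$ equals $1$ near $\overline Y$.
\end{proof}

Define $Qw=(\A w,\Div w)$ for $w\in H_0^1(X)^6$. The next estimate is of the type
proved in \cite{EY,NW}.

\begin{lem}\label{stat}
We have $\tau^{1/2}\nm w_+\le C\nm{Qw}_+$ and
$\nm{\nabla w}_+\le C(\nm{Qw}_++\tau\nm w_+)$.
\end{lem}

\begin{proof}
Let $e$ be either half of $w$, and let $a$ be its coefficient. Since
$a\nabla e_j=\partial_j(ae)-(\partial_ja)e+a(\nabla e_j-\partial_je)$, we have
\[
\nabla\cdot a\nabla e_j=\nabla\cdot f_j\quad\text{with}\quad|f_j|\le C(|Qw|+|w|).
\]
Testing with $e^{2\tau\varphi}\bar e_j$ gives the second estimate. Let $p_j$ correspond to
$f_j$ in Lemma \ref{mass}. By elliptic regularity $e_j-p_j\in H_0^2(X')$, and \eqref{carl}
gives $\tau^{1/2}\nm{e_j}_+\le C\nm{f_j}_+$. The term $C\nm w_+$ is absorbed for large $\tau$.
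\end{proof}

We shall freeze coefficients as follows. Cover $\overline X$ by $O(\tau^{3/2})$ cubes of side
$\tau^{-1/2}$ with bounded overlap. Choose cutoffs $\chi_x$, indexed by the centers, with
$\sum\chi_x^2=1$ on $X$ and $|\nabla\chi_x|\le C\tau^{1/2}$. Let $\hat w(x,\xi)$ be the Fourier
coefficient of $\chi_xe^{\tau\varphi}w$ on its cube at frequency $\tau\xi$, where
$\xi\in2\pi\tau^{-1/2}\mathbb Z^3$. We normalize so that $\nm{\hat w}_{\ell^2}=\nm w_+$. Put
\[
\zeta=i\xi-\nabla\varphi(x),
\]
and let $Q(x,\zeta)$ be $Q$ with coefficients frozen at $x$ and $\nabla$ replaced by $\zeta$.
Note that $|\zeta|\ge c$. The Lipschitz bounds and Lemma \ref{stat} give
\begin{equation}\label{frz}
\begin{aligned}
\nm{\widehat{Qw}-\tau Q(x,\zeta)\hat w}_{\ell^2}&\le C\big(\tau^{1/2}\nm w_++\tau^{-1/2}\nm{Qw}_+\big),\\
\nm{\widehat{mw}-m(x)\hat w}_{\ell^2}&\le C\tau^{-1/2}\nm w_+ .
\end{aligned}
\end{equation}

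We write $s_j(\cdot)$ for singular values in decreasing order. By Lemma \ref{stat}, the
range of $Q$ is closed and $Q^{-1}$ is compact for the norms $\nm\cdot_+$.

\begin{lem}\label{count}
With $h(y)=\max(y^{-1},y^{-1/3})$, we have $s_j(Q^{-1})\le C\tau^{-1}h(j/\tau^3)$.
\end{lem}

\begin{proof}
By the min--max principle, it suffices to show that a subspace on which
$\nm{Qw}_+\le\delta\tau\nm w_+$ has dimension at most $C(\delta+\delta^3)\tau^3$. If $\delta\ge1$,
then $\nm{\nabla(e^{\tau\varphi}w)}_{L^2}\le C\delta\tau\nm w_+$, and we count Dirichlet
eigenvalues of $X$. If $\delta<c\tau^{-1/2}$, the subspace is trivial by Lemma \ref{stat}.

Let $c\tau^{-1/2}\le\delta\le1$. Call $(x,\xi)$ bad if $|a(x)\zeta\cdot\zeta|\le C_1\delta|\zeta|$
for $a=\ep$ or $a=\mu$. The real and imaginary parts show that then $\xi$ is bounded and
$a\nabla\varphi\cdot\xi=O(\delta)$. So there are $O(\delta\tau^3)$ bad pairs. At the other pairs,
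the identity
\[
(a\zeta\cdot\zeta)v=(\zeta\cdot av)\zeta-a\zeta\times(\zeta\times v)
\]
gives $|Q(x,\zeta)\hat w|\ge cC_1\delta|\hat w|$. If $w$ is in the subspace and $\hat w$ vanishes
at all bad pairs, then \eqref{frz} gives $cC_1\delta\tau\nm w_+\le C\delta\tau\nm w_+$, with $c,C$
independent of $C_1$. For large $C_1$ this forces $w=0$.
\end{proof}

\subsection{A substitute for unique continuation}

We recall two facts from \cite[Chapters 1 and 3]{Si}. A nilpotent trace class operator $A$
has $\det(I-A)=1$. For a compact operator $K$ and an integer $q\ge1$, Horn's inequality gives
$\prod_j(1+s_j(K^q))\le\prod_j(1+s_j(K)^q)$.

\begin{lem}\label{det}
Let $K$ be a nilpotent compact operator on a Hilbert space with $\sum_js_j(K)^q<\infty$.
If $\nm{(I-K)w}\le\theta\nm w$ on a subspace of dimension $n$, then
\[
n\log\frac1{\theta(1+\nm K)^{q-1}}\le\sum_j\log\big(1+s_j(K)^q\big).
\]
\end{lem}

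\begin{proof}
Put $\theta'=\theta(1+\nm K)^{q-1}$. We may assume $\theta'<1$. Since
$I-K^q=(I+\dots+K^{q-1})(I-K)$, the operator $G=|I-K^q|$ has at least $n$ eigenvalues
not exceeding $\theta'$. Its eigenvalues above $1$, in decreasing order, are at most
$1+s_j(K^q)$. Hence
\[
1=|\det(I-K^q)|=\det G\le(\theta')^n\prod_j\big(1+s_j(K)^q\big).\qedhere
\]
\end{proof}

\section{Localized electromagnetic waves}\label{s3}

In this section we fix a channel with $\Phi(B)\subseteq M$ and take $\vartheta=\mathbf e_1$.
We first find about $\tau^2$ independent static sources in $B$. If localization failed, they
would produce more exponentially small singular values than Lemma \ref{det} allows.

\begin{lem}\label{beam}
For each $\eta>0$ and all large $\tau$, there is a subspace of $C_c^\infty(B)$ of dimension
$\lceil c\tau^2\rceil$ on which $\nm{\nabla\cdot\ep\nabla\psi}_-\le\eta\tau^{3/2}\nm\psi_-$.
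\end{lem}

\begin{proof}
By the theorems of Rademacher and Egorov, there is a compact set $\Sigma\subset B$ of positive
measure such that $\ep(x)=\ep(y)+D\ep(y)(x-y)+o(|x-y|)$ uniformly for $y\in\Sigma$.
Fix $y\in\Sigma$, and evaluate all coefficients at $y$. Let $\xi$ lie on the ellipse
$\ep\mathbf e_1\cdot\xi=0$, $\ep\xi\cdot\xi=\varphi'^2\ep_{11}$. Put
\[
\zeta_0=\varphi'\mathbf e_1+i\xi,\qquad V=\ep\zeta_0,\qquad
f=\varphi''V_1\mathbf e_1+\tfrac12\big((\partial_j\ep)\zeta_0\cdot\zeta_0\big)_{j=1}^3 .
\]
Since $V_1=\varphi'\ep_{11}$ and $\varphi''=\beta\varphi'$, we have
\begin{equation}\label{beta}
\operatorname{Re}(f\cdot\overline V)\ge(c_0\beta-C_0)\varphi'^3>0 .
\end{equation}
Here $c_0,C_0$ depend only on the ellipticity and Lipschitz bounds, and $\beta$ was chosen large.

Put $t=\operatorname{Re}(f\cdot\overline V)/|V|^2$. The real and imaginary parts of $V$ are
uniformly independent, and $-i(f-tV)\cdot\overline V$ is real. Hence there is a uniformly bounded
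real symmetric matrix $S'$ with $S'V=-i(f-tV)$. The matrix $S=tI+iS'$ satisfies $SV=f$ and
$\operatorname{Re}S\ge cI$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $\Sigma$, and let
$g_{y,\xi}$ be the $L^2$ normalization of
\[
\chi(x)\exp\big(i\tau\xi\cdot(x-y)-\tfrac\tau2S(x-y)\cdot(x-y)\big).
\]
Set $\zeta(x)=\nabla\varphi(x)+i\xi-S(x-y)$. Up to exponentially small terms,
\[
e^{-\tau\varphi}\nabla\cdot\ep\nabla(e^{\tau\varphi}g_{y,\xi})
=\big(\tau^2\ep(x)\zeta(x)\cdot\zeta(x)+O(\tau)\big)g_{y,\xi}.
\]
The function $\ep\zeta\cdot\zeta$ vanishes at $y$, and its gradient there is $2(f-SV)=0$.
So the right side has $L^2$ norm $o(\tau^{3/2})$, uniformly in $(y,\xi)$.

Choose a maximal $R\tau^{-1/2}$-separated subset of $\Sigma$, and for each of its points such a
subset of the ellipse. This gives $n\ge cR^{-4}\tau^2$ pairs $(y,\xi)$. In the variable
$\tau^{1/2}x$, the corresponding functions are translates and modulations of a bounded family of
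Schwartz functions. Their inner products are therefore bounded by
$C(1+\tau^{1/2}|(y,\xi)-(y',\xi')|)^{-7}$. For a fixed large $R$, Schur's test shows that their
Gram matrix is within $1/2$ of the identity. On their span, the operator
$e^{-\tau\varphi}\nabla\cdot\ep\nabla e^{\tau\varphi}$ has squared Hilbert--Schmidt norm $o(n\tau^3)$.
Its norm is thus $o(\tau^{3/2})$ on a subspace of dimension at least $n/2$. Multiply this subspace
by $e^{\tau\varphi}$.
\end{proof}

\begin{lem}\label{angle}
There is a space $Z\subset C_c^\infty(B)^3\times\{0\}$ of dimension $\lceil c\tau^2\rceil$ such that
\[
\tau\nm z_++\nm{Qw}_+\le C\nm{Qw+(\A z,0)}_+\qquad(z\in Z,\ w\in H_0^1(X)^6).
\]
\end{lem}

\begin{proof}
For $\psi$ as in Lemma \ref{beam} with $\eta\le1$, put $z=(z^E,0)$, where
$z^E=e^{-2\tau\varphi}\nabla\bar\psi$. Elliptic estimates give
$\tau\nm{\nabla\psi}_-+\nm{\nabla^2\psi}_-\le C\tau^2\nm\psi_-$. Integrating
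$\partial_1(e^{-2\tau\varphi}|\psi|^2)$ gives $\nm{\nabla\psi}_-\ge c\tau\nm\psi_-$. Thus, with
constants independent of $\eta$,
\begin{equation}\label{zb}
\tau\nm z_++\nm{Qz}_+\le C\tau^2\nm\psi_-,\qquad
\Big|\int\psi\,\nabla\cdot\ep z^E\Big|\ge c\tau^2\nm\psi_-^2 .
\end{equation}

For $e\in H_0^1(X)^3$ put $p(x)=-\int_{x_1}^\infty e_1(t,x')\,dt$. The components of $e-\nabla p$
are $-\int_{x_1}^\infty(\partial_1e_j-\partial_je_1)\,dt$. Since $\varphi'\ge c$, Young's inequality gives
$\tau\nm p_+\le C\nm e_+$ and $\tau\nm{e-\nabla p}_+\le C\nm{\nabla\times e}_+$. Therefore
\begin{equation}\label{pair}
\begin{aligned}
\Big|\int\psi\,\nabla\cdot\ep e\Big|
&=\Big|\int p\,\nabla\cdot\ep\nabla\psi-\int\ep\nabla\psi\cdot(e-\nabla p)\Big|\\
&\le C\nm\psi_-\big(\eta\tau^{1/2}\nm e_++\nm{\nabla\times e}_+\big).
\end{aligned}
\end{equation}

Now put $y=Qw+(\A z,0)$, so that $Q(w+z)=y+(0,\Div z)$. Let $e$ be the electric part of $w+z$.
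Then $\nabla\times e$ and $\nabla\cdot\ep e-\nabla\cdot\ep z^E$ are components of $y$. Moreover,
$\tau^{1/2}\nm e_+\le C(\nm y_++\tau^2\nm\psi_-)$ by Lemma \ref{stat}. From \eqref{zb} and
\eqref{pair} we obtain
\[
c\tau^2\nm\psi_-\le C\nm y_++C\eta\tau^2\nm\psi_- .
\]
Fix $\eta$ small. Then $\tau^2\nm\psi_-\le C\nm y_+$, and \eqref{zb} finishes the proof.
\end{proof}

For $0<s<1$ put
\[
\kappa=s\tau,\qquad d=\lceil L\tau\rceil .
\]
A \emph{chain} is a sequence $u_n=(E_n,H_n)\in L^2(X_0)^6$, $0\le n\le d$, with
\[
\A u_n+\kappa mu_{n-1}=0\quad\text{in }X_0,\qquad u_{-1}=0 .
\]
Norms of sequences are $\ell^2$ sums.

\begin{lem}\label{key}
For every $\gamma\in(0,1)$ there is $s\in(0,1)$ such that, for all large $\tau$, there are a chain
$u$ with $\nm u_-=1$ and an index $n_0\le\gamma\tau$ with
$\nm{1_BE_{n_0}}_-\ge e^{-2\gamma\tau}$.
\end{lem}

\begin{proof}
Suppose that the conclusion fails for some $s$ and arbitrarily large $\tau$. We show that
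$s\ge c\gamma^2$.

Consider sequences $z=(z_0,\dots,z_d)$ in $Z$ with $z_n=0$ for $n>\gamma\tau$. They form a space
whose dimension is between $c\gamma\tau^3$ and $C\tau^3$. By assumption, the functional
$u\mapsto\kappa\sum\int mz_n\cdot u_n$ has norm at most $C\kappa e^{-2\gamma\tau}\nm z_+$ on the
chains. The annihilator of the chains is the closure of the set of sequences
$(-\A w_n+\kappa mw_{n+1})_{n=0}^d$, where $w_n\in C_c^\infty(X_0)^6$ and $w_{d+1}=0$.
Hence there are such $w_n$ for which
\[
f_n:=-\A w_n+\kappa m(w_{n+1}-z_n)
\]
is \emph{negligible}, by which we mean $\nm{f_n}_+\le\tau^Ce^{-2\gamma\tau}\nm z_+$. By choosing
$w$ on an orthonormal basis, we may assume that it depends linearly on $z$.

Taking the divergence of each half gives $\Div(w_{n+1}-z_n)=\kappa^{-1}\nabla\cdot f_n$. Apply
Lemma \ref{mass}, with $Y=X_0$ and $Y'=X$, to the two halves of $f_n/\kappa$. This gives a pair
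of functions $p_{n+1}$, which lie in $H^2$ by elliptic regularity. Define
\[
w_n'=w_n-z_{n-1}-\nabla p_n\in H_0^1(X)^6\quad(1\le n\le d),\qquad w'_{d+1}=0 .
\]
Both $\nabla p_n$ and $\Div w_n'$ are negligible. So, for $1\le n\le d$,
\begin{equation}\label{rec}
Qw_n'+(\A z_{n-1},0)=\kappa(mw'_{n+1},0)+\text{negligible}.
\end{equation}
Lemma \ref{angle} now gives $\nm z_+\le C\nm{w'}_+$. The sequences $w'=(w_1',\dots,w_d')$
therefore form a space of dimension at least $c\gamma\tau^3$.

Define $R$ by $R(Qw+(\A z,0))=w$ for $w\in H_0^1(X)^6$ and $z\in Z$, and by zero on the orthogonal
complement of these vectors. By Lemma \ref{angle}, $R$ is well defined and
$s_j(R)\le Cs_j(Q^{-1})$. On sequences of length $d$ put
\[
(Kw')_n=\kappa R(mw'_{n+1},0).
\]
Then $K^d=0$ and $\nm K\le C\tau^{1/2}$. By \eqref{rec},
$\nm{(I-K)w'}_+\le\tau^Ce^{-2\gamma\tau}\nm{w'}_+$ on our space. Lemma \ref{det} with $q=4$ and
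Lemma \ref{count} give
\[
c\gamma\tau^3\cdot\gamma\tau
\le d\,\tau^3\int_0^\infty\log\big(1+(Csh(y))^4\big)\,dy\le Cs\tau^4 .\qedhere
\]
\end{proof}

We now return to $\Omega$. Let $J=[1/16,1/8]$.

\begin{lem}\label{phys}
There is $s\in(0,1)$ such that, for all large $\tau$, there are
$v_0,\dots,v_d\in H_\Gamma\times H(\curl,\Omega)$, vanishing outside $W$, with
\begin{equation}\label{vb}
\nm{v_n}_{H(\curl)}\le e^{L\tau},\qquad
\nm{\A v_n+\kappa mv_{n-1}}_{L^2}+\kappa4^{-d}\nm{v_d}_{L^2}\le Ce^{-b\tau},
\end{equation}
where $v_{-1}=0$. Moreover, each of $J$ and $iJ$ contains a point $k$ at which the electric part of
$v(k)=\sum k^nv_n$ has $L^2(M)$ norm at least $2$.
\end{lem}

\begin{proof}
Take the chain of Lemma \ref{key}, with $\gamma$ to be chosen. Let $v_n$ be the push-forward of
$e^{-\tau(\varphi_1+b)}\chi_0u_n$, restricted to $\Omega$. The push-forward has compact support in
$W\cup B_\Gamma$, so mollification shows that its electric part lies in $H_\Gamma$. The bounds
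\eqref{vb} follow from the chain equations, \eqref{cut} and \eqref{lev}.

Consider the polynomial
\[
f(k)=\nm{1_BE_{n_0}}_-^{-1}\sum_nk^n\int_Be^{-2\tau\varphi}E_n\cdot\overline{E_{n_0}}\,dx .
\]
It satisfies $|f|\le2$ for $|k|\le1/2$. By Cauchy's estimate,
$\max_{|k|=1/4}|f|\ge4^{-n_0}e^{-2\gamma\tau}\ge e^{-4\gamma\tau}$. The two-constants theorem in the
disc $|k|<1/2$ slit along $J$ gives $\max_{|k|=1/4}|f|\le2(\max_J|f|)^\alpha$, with an absolute
constant $\alpha>0$. The same holds for $iJ$. Choose $\gamma\le\alpha b/8$. Then
$|f(k)|\ge ce^{-b\tau/2}$ at some point of each segment. By \eqref{lev}, the electric part of $v(k)$
has $L^2(M)$ norm at least $ce^{b\tau}|f(k)|\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $s$, $v_n$ and $k\in iJ$ from Lemma \ref{phys}, and put $T_0=65L/s$. Let $\chi$ be as in
\eqref{ehr}, with $T'=T_0$ and $l=d+1$. For large $\tau$, the function $g(t)=\chi(t)e^{\kappa kt}$
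satisfies $|g^{(n)}|\le(\kappa/4)^n$ for $n\le d+1$. Set
\[
V(t)=\sum_{n=0}^d\kappa^{-n}g^{(n)}(t)\,v_n ,
\]
and let $F$ be its electric part. By \eqref{vb},
\[
m\partial_tV+\A V=\sum_{n=0}^d\kappa^{-n}g^{(n)}(\A v_n+\kappa mv_{n-1})+\kappa^{-d}g^{(d+1)}mv_d
\]
has $L^2$ norm at most $Ce^{-b\tau}$. Thus $\sup_t\nm{U_F-V}_{L^2}\le CTe^{-b\tau}$ by \eqref{duh}.
The field $V$ vanishes outside $W\times(0,T)$, and it equals $e^{\kappa kt}v(k)$ for
$T_0\le t\le T-T_0$. Also $\nm F_*\le CT\kappa e^{L\tau}$. The theorem follows with
$\tau=(2/b)\log(1/\delta)$ and $N=1+2L/b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Now take $k\in J$ from Lemma \ref{phys}. Put $p=\kappa k\ge s\tau/16$, and let $G$ be the electric
part of $v(k)$. Let $(E,H)$ solve $(pm+\A)(E,H)=0$ with $E-G\in H_0(\curl,\Omega)$. By \eqref{vb},
$(pm+\A)v(k)=O(e^{-b\tau})$ in $L^2$. The resolvent bound then gives
$(E,H)=v(k)+O(e^{-b\tau})$ in $L^2$. Define
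\[
a(E,E')=\int_\Omega\big(p\,\ep E\cdot\overline{E'}
+p^{-1}\mu^{-1}\nabla\times E\cdot\nabla\times\overline{E'}\big)\,dx .
\]
Define $\tilde a$ and $\tilde E$ in the same way for the second medium, with the same $G$.

We use the standard monotonicity argument, as in \cite{HU}. We have $a(E,\tilde E)=a(E,E)$.
Completing the square in both terms of $\tilde a(\tilde E,\tilde E)$ gives
\[
\tilde a(\tilde E,\tilde E)-a(E,E)\ge
p\int_\Omega\big((\ep-\ep\tilde\ep^{-1}\ep)E\cdot\overline E+(\mu-\tilde\mu)H\cdot\overline H\big)\,dx .
\]
The integrand is nonnegative in $W$. Its integral over $M$ has a positive lower bound independent of
$\tau$, and its integral over $\Omega\setminus W$ is $O(e^{-2b\tau})$. So the left side tends to infinity
with $\tau$.

Put $T_1=1+16(2L+1)/s$, and suppose that $\tilde\Lambda_{T_1}=\Lambda_{T_1}$. Use the input $F=g(t)G$,
where $0\le g\in C_c^\infty(0,1)$ is fixed and $\int g=1$. The two measurements tested with
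$\overline G$ are defined for all $t>0$. They are $O(e^{2L\tau})$ uniformly in $t$, by \eqref{duh}
applied to $(F,0)$ and $(\partial_tF,0)$. Their Laplace transforms at $p$ are $a(E,E)$ and
$\tilde a(\tilde E,\tilde E)$, each multiplied by $\int ge^{-pt}\,dt\ge e^{-p}$. Since they agree for $t<T_1$,
\[
\tilde a(\tilde E,\tilde E)-a(E,E)=O\big(e^{2L\tau-p(T_1-1)}\big)=O(e^{-\tau}).
\]
This is a contradiction.
\end{proof}

\section{Runge approximation in finite time}\label{s4}

Lemma \ref{count} bounds the number of exceptional waves by $Cs\tau^3$, whereas there are only about
$s^3\tau^3$ modes of frequency below $\kappa$. For Theorem \ref{thmC} we therefore need an exponent
larger than $3$. We obtain it by using four time derivatives at once, through the Fresnel polynomial.

Fix $x$. For $\zeta\in\C^3\setminus\{0\}$ let
$\mathsf N(e,h)=(-\ep^{-1}(\zeta\times h),\mu^{-1}(\zeta\times e))$. Its characteristic polynomial has the form
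\[
z^2\big(z^4-\Psi(\zeta)z^2+P(\zeta)\big).
\]
Here $\Psi$ is quadratic and $P$ is a positive multiple of
$(\ep\zeta\cdot\zeta)(\mu\zeta\cdot\zeta)$; see \eqref{fres}. The range of $\mathsf N$ lies in the
four-dimensional space $\{\zeta\cdot\ep e=\zeta\cdot\mu h=0\}$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
\mathsf N^4-\Psi\mathsf N^2+P=0\quad\text{on this space}.
\end{equation}
Put $\mathcal B(x,r)=\{\zeta:|P(\zeta)|\le r|\Psi(\zeta)|+r^2\}$.

\begin{lem}\label{vol}
In a fixed compact subset of $\C^3\setminus\{0\}$, the set $\mathcal B(x,r)$ has measure
$O(r^2\log(1/r))$ as $r\to0$, uniformly in $x$.
\end{lem}

\begin{proof}
After a real linear change of coordinates, which is bounded together with its inverse, we have $\mu=I$ and
$\ep^{-1}=\operatorname{diag}(b_1,b_2,b_3)$ with $b_1\ge b_2\ge b_3$. Then
\begin{equation}\label{fres}
\Psi=\sum_i(b_j+b_k)\zeta_i^2,\qquad P=(\zeta\cdot\zeta)\sum_ib_jb_k\zeta_i^2,
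\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. Put $\sigma_1=b_1-b_2$, $\sigma_3=b_2-b_3$, and
\[
p_1=b_2\,\zeta\cdot\zeta,\qquad p_2=b_2^{-1}\sum_ib_jb_k\zeta_i^2,\qquad
\ell_\pm=\sqrt{b_1\sigma_3/b_2}\,\zeta_3\pm\sqrt{b_3\sigma_1/b_2}\,\zeta_1 .
\]
Direct calculation gives
\[
P=p_1p_2,\qquad\Psi=p_1+p_2+\sigma_1\sigma_3\zeta_2^2/b_2,\qquad
p_2-b_1b_3b_2^{-2}p_1=\ell_+\ell_- .
\]
The set where $\min(|p_1|,|p_2|)\le4r$ has measure $O(r^2)$, since $\nabla p_1$ and $\nabla p_2$ do not
vanish. On the rest of $\mathcal B(x,r)$ we have $0<|p_1p_2|\le Cr\sigma_1\sigma_3$. There let $p$ be the one of
$p_1,p_2$ with smaller modulus. Then
\[
|p|\le Cr^{1/2},\qquad|p\,\ell_+\ell_-|\le Cr\sigma_1\sigma_3 .
\]
The first bound implies $|\zeta_1|+|\zeta_3|\ge c$, so
$\max|\ell_\pm(\zeta)|\ge c\min(\sigma_1,\sigma_3)^{1/2}$. Each $\ell_\pm$ is a real linear form of norm
comparable to $\max(\sigma_1,\sigma_3)^{1/2}$. It follows that $|p\ell|\le Cr$, where $\ell$ is $\ell_+$ or
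$\ell_-$ divided by its norm.

At a common zero of $p$ and $\ell$, their gradients are independent. Otherwise $\zeta$ would be a complex
multiple of a real vector, and then $p(\zeta)\ne0$. By compactness, this independence is uniform. Near such
zeros we use $p$ and $\ell$ as two of the complex coordinates, and find measure $O(r^2\log(1/r))$.
Elsewhere one factor is bounded below, and the measure is $O(r^2)$.
\end{proof}

Fix a channel, and let $\kappa=s\tau$ as before. For $w_0,\dots,w_4\in H_0^1(X)^6$ put
\[
r_j=Qw_j+\kappa(mw_{j+1},0),\qquad
\mathbf Qw=\big(w_1,\dots,w_4,\ (s^4\tau)^{-1}(r_0,\dots,r_3)\big).
\]
Then $\nm{Qw_j}_+\le Cs\tau\nm{\mathbf Qw}_+$ for $j\le3$. Hence $\mathbf Qw\mapsto w_0$ is well defined.
Extend this map by continuity, and by zero on the orthogonal complement of the range of $\mathbf Q$, to an
operator $R_*$. By Lemmas \ref{stat} and \ref{count},
\begin{equation}\label{crude}
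\nm{R_*}\le C\tau^{1/2},\qquad s_j(R_*)\le Cs\,h(j/\tau^3).
\end{equation}

\begin{lem}\label{fine}
For each small $s>0$ there is $\vartheta\in\Theta$ such that, for all large $\tau$,
\[
\sum_j\log\big(1+(2s_j(R_*))^{16}\big)\le Cs^{13/4}\tau^3 .
\]
\end{lem}

\begin{proof}
Put $r=s^{7/4}$, and now call $(x,\xi)$ bad if $\zeta=i\xi-\nabla\varphi(x)$ lies in $\mathcal B(x,r)$.
Since $|P|\ge c|\zeta|^4$ for large $\xi$, the bad $\xi$ are bounded. We have $\nabla\varphi=t\vartheta$
with $c\le t\le C$, and $\mathcal B(x,r)=t\,\mathcal B(x,r/t^2)$. So Lemma \ref{vol} gives
\[
\int_\Theta\int_{X'}\big|\{\xi\in\R^3:i\xi-\nabla\varphi(x)\in\mathcal B(x,2r)\}\big|\,dx\,d\vartheta
\le Cr^2\log(1/r).
\]
Choose $\vartheta$ for which the inner integral is at most its average. For large $\tau$, by uniform
continuity, the $\tau^{-1/2}$-neighborhood of each bad lattice pair lies in the set being measured.
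So there are at most $n:=\lceil Cs^{7/2}\log(1/s)\tau^3\rceil$ bad pairs.

Put $\varrho_j=Q(x,\zeta)\hat w_j+s(m(x)\hat w_{j+1},0)$ for $0\le j\le3$. By \eqref{frz},
\[
\nm{\varrho_j}_{\ell^2}\le s^4\nm{\mathbf Qw}_++C\tau^{-1/2}\big(\nm{w_0}_++\nm{\mathbf Qw}_+\big).
\]
We have $\mathsf N\hat w_j=-s\hat w_{j+1}+O(|\varrho_j|)$. Also, $\hat w_0$ is within
$C|\varrho_0|/|\zeta|$ of the space in \eqref{CH}. Therefore
\[
|P|\,|\hat w_0|\le s^2|\Psi|\,|\hat w_2|+s^4|\hat w_4|+C|\zeta|^3\sum_j|\varrho_j| .
\]
At a pair that is not bad, $|P|>r|\Psi|+r^2$ and $|\zeta|^3\le Cr^{-2}|P|$. Suppose that $\hat w_0$ vanishes
at all bad pairs. We sum over the other pairs and absorb the terms containing $\tau^{-1/2}$, which gives
\[
\nm{w_0}_+\le C(s^2r^{-1}+s^4r^{-2})\nm{\mathbf Qw}_+\le Cs^{1/4}\nm{\mathbf Qw}_+ .
\]
Thus $s_j(R_*)\le Cs^{1/4}$ for $j>6n$. By \eqref{crude}, these indices contribute at most
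\[
Cs^3\sum_j\min\big(1,Csh(j/\tau^3)\big)^4\le Cs^4\tau^3
\]
to the sum. Again by \eqref{crude}, the indices $j\le6n$ contribute at most
$Cn\log(C\tau^3/n)\le Cs^{7/2}\log^2(1/s)\,\tau^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Under our assumptions, $\nm U_{H^1(\Omega)}\le C\nm{\A U}_{L^2}$ for all $U\in\mathcal X$ in the domain of the
generator. This is the standard $H^1$ regularity for Maxwell's equations, see \cite{AC}. In particular, at most
$C\lambda^3$ modes have $|\omega_j|\le\lambda$.

Fix $\eta>0$. We show that the upper limit in the theorem is at most $4\eta$ when $T$ is large. Suppose that
the sum exceeds $4\eta\lambda^3$ for arbitrarily large $\lambda$. In what follows, constants may depend on
$\eta$ but not on $T$.

\emph{Step 1: many invisible waves.}
Choose $\eta_0>0$ such that at most $\eta\lambda^3$ modes have $|\omega_j|<\eta_0\lambda$. Let $\Pi$ be the
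projection onto the modes with $\eta_0\lambda\le|\omega_j|\le\lambda$. Restricted to
$\mathcal X\ominus\mathcal R_T$, it has norm at most $1$, rank at most $C\lambda^3$, and squared
Hilbert--Schmidt norm at least $3\eta\lambda^3$. So it has at least $2\eta\lambda^3$ singular values above some
$c>0$. We obtain a finite-dimensional space $\mathcal G$ of free waves in $\mathcal X$ with
\[
\dim\mathcal G\ge2\eta\lambda^3,\qquad U(T)\perp\mathcal R_T,\qquad\nm{\Pi U}\ge c\nm U\quad(U\in\mathcal G).
\]
The energy norms here do not depend on time.

\emph{Step 2: filtering in time.}
Put $\kappa=12\lambda$. Fix a Schwartz function $\rho_0$ whose Fourier transform equals $1$ on $[-1,1]$ and is
supported in $[-2,2]$. Let $\chi$ be as in \eqref{ehr}, with $T'=T/4$ and $l=\lfloor\lambda T/32\rfloor$. Define
\[
\rho(t)=\lambda\rho_0(\lambda t)\chi(t+T/2),\qquad
Y_n=\kappa^{-n}\int\rho^{(n)}(t)\,U(T/2-t)\,dt .
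\]
Bernstein's inequality and the Leibniz rule give $\nm{\rho^{(n)}}_{L^1}\le C(3\lambda)^n$ for $n\le l$.
The Fourier transform of $\rho$ tends to $1$ uniformly on $[-\lambda,\lambda]$ as $\lambda\to\infty$.
Also $\A Y_n+\kappa mY_{n+1}=0$. Hence, for $U\in\mathcal G$ and large $\lambda$,
\begin{equation}\label{Yb}
\nm{Y_n}_{L^2}\le C4^{-n}\nm U\ \ (n\le l),\qquad\nm{Y_1}_{L^2}\ge c\nm U,\qquad
\nm{Y_1}_{H^1}\le C\lambda\nm{Y_1}_{L^2}.
\end{equation}

Apply \eqref{dual} to $F=\overline{\rho^{(n)}(T/2-t)}\,G$ with $G\in H_\Gamma$. It shows that the magnetic part
of $Y_n$ has zero tangential trace on $\Gamma$. The same is true of the electric part. So, after extension by
zero, $\A Y_n+\kappa mY_{n+1}=0$ holds in $\Omega\cup B_\Gamma$. In particular, $\Div Y_n=0$ there for $n\ge1$.
The normal traces of $mY_n$ on $B_\Gamma\cap\partial\Omega$ then vanish as well, so the extended fields $Y_n$,
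$n\ge1$, are in $H^1_{\rm loc}(\Omega\cup B_\Gamma)$.

\emph{Step 3: the boundary layer.}
Let $\Omega_0=\{x\in\Omega:\dist(x,\partial\Omega)\ge\epsilon_0\}$. Apply a bounded extension operator
$H^1(\Omega)\to H^1(\R^3)$ to $Y_1$, and take a grid of mesh $c/\lambda$. Require the extension to have mean zero
on every grid cube that meets $\Omega\setminus\Omega_0$. For small $c$, Poincar\'e's inequality and \eqref{Yb} give
\begin{equation}\label{layer}
\nm{Y_1}_{L^2(\Omega\setminus\Omega_0)}^2\le\tfrac14\nm{Y_1}_{L^2}^2 .
\end{equation}
Fix $\epsilon_0$, independently of $T$, so small that this imposes at most $\eta\lambda^3/2$ linear conditions
for large $\lambda$. By Lemma \ref{chan} with $W=M=\Omega$, the compact set $\Omega_0$ is covered by the sets
$\Phi_i(B)$ of finitely many channels $\Phi_1,\dots,\Phi_I$.

\emph{Step 4: counting in a channel.}
Fix a channel $\Phi_i$ and a small $s>0$. Put $\tau=\kappa/s$ and $d=\lceil L\tau\rceil$, and take $\vartheta$ from
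Lemma \ref{fine}. Assume $T\ge400L/s$, so that $l\ge d+5$ for large $\lambda$. Let
$\mathcal G_i\subseteq\mathcal G$ be any subspace on which
\begin{equation}\label{big}
\nm{Y_1}_{L^2(\Phi_i(B))}^2\ge\frac1{4I}\nm{Y_1}_{L^2}^2 .
\end{equation}
In channel coordinates put $w_n=\chi_0Y_{n+1}\in H_0^1(X)^6$. By \eqref{cut}, \eqref{lev} and \eqref{Yb},
for $U\in\mathcal G_i$ we have
\begin{gather*}
\nm{Qw_n+\kappa(mw_{n+1},0)}_+\le Ce^{\tau\varphi_1}\nm U\quad(0\le n\le d+2),\\
\nm{w_n}_+\le C\nm U\quad(d\le n\le d+3),\qquad
\nm{w_0}_+\ge ce^{\tau(\varphi_1+2b)}\nm U .
\end{gather*}
On sequences $w=(w_0,\dots,w_{d-1})$ define
\[
(Kw)_n=R_*(w_{n+1},\dots,w_{n+4},0),
\]
where entries with index at least $d$ are replaced by zero. This operator is nilpotent. It is a map of norm at most
$2$ followed by the direct sum of $d$ copies of $R_*$. Since $w_n=R_*\mathbf Q(w_n,\dots,w_{n+4})$, the preceding
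bounds give $\nm{(\mathrm{Id}-K)w}_+\le\tau^Ce^{-2b\tau}\nm w_+$ on a space of dimension $\dim\mathcal G_i$.
Lemma \ref{det} with $q=16$ and Lemma \ref{fine} yield
$b\tau\dim\mathcal G_i\le Cd\,s^{13/4}\tau^3$. Since $\tau=12\lambda/s$, this means
\[
\dim\mathcal G_i\le Cs^{1/4}\lambda^3 .
\]

\emph{Step 5: conclusion.}
Choose $s$ so that the last bound is at most $\eta\lambda^3/(2I)$ for every channel. Then let $T\ge400L/s$ for
every channel. These choices do not depend on $\lambda$. By diagonalizing quadratic forms, we see that the reverse
of \eqref{big} holds on a subspace of $\mathcal G$ of codimension at most $\eta\lambda^3/(2I)$. Together with
Step 3, we have imposed at most $\eta\lambda^3<\dim\mathcal G$ conditions. So some nonzero $U\in\mathcal G$
satisfies \eqref{layer} and the reverse of \eqref{big} for all $i$. Adding these inequalities gives
$\nm{Y_1}_{L^2}^2\le\frac12\nm{Y_1}_{L^2}^2$. Then $Y_1=0$, which contradicts \eqref{Yb}.
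\end{proof}

\end{document}
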